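\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\def\bW{\bm{W}}
\def\bV{\bm{V}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\sM{\mathsf{M}}
\def\sL{\mathsf{L}}
\def\sA{\mathsf{A}}
\def\E{\mathbb{E}}
\def\acc{\mathop{\rm acc}}
\def\ath{\mathop{\rm artanh}}

\begin{document}
\title{R\'enyi equivocation in secure list decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure list decoding, the receiver's list must contain the transmitted message, the sender must be unable to predict a second element of the list, and the receiver's uncertainty is measured by an equivocation rate. Hayashi found the capacity region of deterministic codes for the Shannon equivocation and gave an inner bound for the R\'enyi equivocation. We enlarge this inner bound and prove matching converses for all orders $1<\alpha\le\infty$. We give single-letter formulas for the trade-off between the message rate and the R\'enyi equivocation rate, for deterministic encoders over non-redundant channels and for stochastic encoders over all channels with a finite input alphabet. The largest equivocation rate is a maximum of Arimoto's conditional entropy. For deterministic encoders, we also determine the three-dimensional region, which includes the list rate, in regularized form. For the binary symmetric channel we remove the regularization by a new inequality of Mrs.\ Gerber type. For the binary-input Gaussian channel we show that no finite truncation of our formula is exact.
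\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{list} decoder, in the sense of Elias \cite{Elias} and Wozencraft \cite{Wo}, succeeds whenever the transmitted message is one of its outputs. Hayashi \cite{H19,H21} observed that such a decoder gives a form of commitment if two further requirements are met. The receiver, Bob, should remain uncertain about the message, and the sender, Alice, should be unable to name a second element of his list. He called this task secure list decoding. It relaxes the bit-string commitment of Winter, Nascimento and Imai \cite{WNI}, and it is described by a message rate $R_1$, a list rate $R_2$ and an equivocation rate $R_3$. Related codes have since been used for commitment over classical-quantum channels \cite{HW} and Gaussian channels \cite{CDBW}.

The coding theorem of \cite{H21} has two parts. For the Shannon equivocation, it gives the capacity region of deterministic codes. For the R\'enyi equivocation of order $\alpha>1$, it gives an achievable region. The R\'enyi criterion is the stronger one. It controls the security of the commitment protocol in \cite{H21}, and at $\alpha=\infty$ it measures Bob's probability of guessing the message. To our knowledge, the following problems have remained open.
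\begin{description}
\item[(P1)] What is the capacity region under the R\'enyi criterion? In particular, is the region of \cite{H21} optimal?
\item[(P2)] How much R\'enyi equivocation can a stochastic encoder provide?
\end{description}

In the first step, we answer (P1). The region of \cite{H21} is not optimal, even for the binary symmetric channel (BSC). We enlarge it by using the Augustin information \cite{Aug,Csi,Nak} in place of the Sibson information and by adding a layer of superposition coding \cite{Cover}. The regularization of the enlarged region is the capacity region, and its projection to $(R_1,R_3)$ needs no regularization.

In the second step, we answer (P2) by determining the $(R_1,R_3)$ trade-off for every channel with a finite input alphabet. Here the message is a hash value of the codeword. In the commitment protocols of \cite{WNI,H21,CDBW}, Alice opens such a value by disclosing the codeword. In secure list decoding, Bob must verify the hash value alone, even though exponentially many of its preimages can be typical with his observation. We verify it with test functions that take both signs.

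In the third step, we ask whether the full region needs the regularization. For the BSC it does not. The reason is a sharp upper bound on the R\'enyi equivocation of any input in terms of its Shannon equivocation. The closest results that we know are Mrs.\ Gerber's lemma \cite{WZ} and its R\'enyi extensions by Yu \cite{Yu}, in which the constraint is an entropy of the input, and the bounds of Sakai and Iwata \cite{SI}, which compare two conditional entropies without fixing the channel. For the Gaussian channel with binary phase-shift keying (BPSK), on the other hand, every finite truncation of our formula is too small.

The paper is organized as follows. Section \ref{S2} fixes the problem and reviews the known result. Section \ref{S3} defines the information quantities, and Section \ref{S4} states our theorems. The converse parts are proved in Section \ref{S5} and the direct parts in Section \ref{S6}. Section \ref{S7} treats the Gaussian channel.

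\section{Problem setting and review of existing results}\label{S2}
\subsection{Problem setting}
Logarithms are natural, and $h$ is the binary entropy. A channel $\bW=\{W_x\}_{x\in\cX}$ has a finite input alphabet and an arbitrary measurable output space $\cY$. We write $w_x$ for the density of $W_x$ with respect to a $\sigma$-finite measure $\mu$, and $\E_x$ for the expectation under $W_x$. The same notation is used for the memoryless extension $\bW^n$. Throughout,
\[
1<\alpha\le\infty,\qquad \beta:=\frac{\alpha}{\alpha-1}\quad(\beta:=1\hbox{ for }\alpha=\infty).
\]
The R\'enyi divergence is $D_\alpha(W\|Q):=\frac1{\alpha-1}\log\int w^\alpha q^{1-\alpha}d\mu$, and $D_\infty$ is its limit. The R\'enyi equivocation used in \cite{H21} is Arimoto's conditional entropy \cite{Ari},
\[
H_\alpha(M|Y):=-\beta\log\int\|p_{MY}(\cdot,y)\|_\alpha\,\mu(dy),
\]
where $\|\cdot\|_\alpha$ is the $\ell_\alpha$ norm. When $M$ is uniform on $\sM$ points, H\"older's inequality gives
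\begin{align}
H_\alpha(M|Y)\ge\log\sM-\max_mD_\alpha(P_{Y|M=m}\|Q)\label{hold}
\end{align}
for every distribution $Q$.

A code of length $n$ has a uniform message $M\in\{1,\dots,\sM\}$, an encoder $\phi$ and a decoder $\Psi$. The encoder assigns to $m$ a distribution $\phi(\cdot|m)$ on $\cX^n$. It is deterministic when this is a point mass, at a point denoted by $\phi(m)$. The decoder maps $y^n$ to a set of at most $\sL$ messages, where $\sL\le\sM$. Put $\acc(m|x^n):=W_{x^n}(\{y^n:m\in\Psi(y^n)\})$. Besides the equivocation, a code is evaluated by the following conditions of \cite{H21}.
\begin{description}
\item[(A)] Verifiability: $\sum_{x^n}\phi(x^n|m)\acc(m|x^n)\ge1-\epsilon_A$ for all $m$.
\item[(C)] Binding for honest Alice, with $\phi$ deterministic: $\acc(m'|\phi(m))\le\delta_C$ for all $m\ne m'$.
\item[(D)] Binding for dishonest Alice: $\min\{\acc(m|x^n),\acc(m'|x^n)\}\le\delta_D$ for all $x^n\in\cX^n$ and $m\ne m'$.
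\end{description}
A sequence of codes is strongly secure if $\epsilon_A,\delta_D\to0$, and weakly secure if $\epsilon_A,\delta_C\to0$. It achieves a nonnegative triple $(R_1,R_2,R_3)$ if
\[
\tfrac1n\log\sM\to R_1,\qquad\tfrac1n\log\sL\to R_2,\qquad\liminf_{n}\tfrac1nH_\alpha(M|Y^n)\ge R_3 .
\]
We denote the closure of the set of achievable triples by $\cR^\alpha_{(s,d)}$ for strongly secure deterministic codes, by $\cR^\alpha_{(w,d)}$ for weakly secure deterministic codes, and by $\cR^\alpha_{(s,s)}$ for strongly secure stochastic codes. The first region is contained in the other two. In each region we may decrease $R_3$ and increase $R_2$ up to $R_1$. We may also multiply a triple by a number in $[0,1]$, by leaving some letters unused.

\subsection{Review of existing results}
The non-redundancy condition of \cite{WNI,H21} is the following.
\begin{description}
\item[(W2)] No $W_x$ belongs to the convex hull of $\{W_{x'}\}_{x'\ne x}$.
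\end{description}
For a general channel, let $\cX_0\subset\cX$ contain one letter for each vertex of the convex hull of $\{W_x\}_{x\in\cX}$. Then (W2) says that $\cX_0=\cX$.

Auxiliary variables $U$ are finite and satisfy the Markov condition $U-X-Y$. For finite $\alpha$, the Sibson information is
\[
I_\alpha(X;Y)_P:=\min_Q\frac1{\alpha-1}\log\sum_xP(x)e^{(\alpha-1)D_\alpha(W_x\|Q)},
\]
and $I_\alpha(X;Y|U)$ is its average over the distributions $P_{X|U=u}$. Let ${\cal C}_\alpha$ be the set of positive triples such that, for some $P_{UX}$,
\begin{align}
0<R_1-R_2<I(X;Y|U),\qquad R_1<H(X|U),\qquad R_3<R_1-I_\alpha(X;Y|U).\label{old}
\end{align}

\begin{proposition}[{\cite[Corollary 1]{H21}}]
Under (W2), ${\cal C}_\alpha\subset\cR^\alpha_{(s,d)}$ for $1<\alpha<\infty$. If $H_\alpha$ and $I_\alpha$ are replaced by the Shannon quantities, the closure of the set given by \eqref{old} is the capacity region of deterministic codes.\hfill$\square$
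\end{proposition}

\section{Information quantities and regions}\label{S3}
For an input distribution $P$, the Augustin information and the associated equivocation are
\begin{align}
J_\alpha(P):=\inf_Q\sum_xP(x)D_\alpha(W_x\|Q),\qquad K_\alpha(P):=H(P)-J_\alpha(P).\label{aug}
\end{align}
We also write $K_\alpha(X|Y)$, and use this notation for any pair of variables whose first member is finite. We put $K_\alpha(X|YU):=\sum_uP_U(u)K_\alpha(P_{X|U=u})$. The inequality $D\le D_\alpha$ and Jensen's inequality give $I(X;Y)_P\le J_\alpha(P)\le I_\alpha(X;Y)_P$.

A test channel is a channel $\bV$ with $D(V_x\|W_x)<\infty$ for all $x$. Its output is denoted by $Z$, and $D(\bV\|\bW|P):=\sum_xP(x)D(V_x\|W_x)$. The next lemma is essentially known; see \cite{Csi,Nak}. Appendix \ref{AA} gives a short proof.

\begin{lem}\label{L1}
(i) We have
\begin{align}
K_\alpha(P)=\inf_{\bV}\{H(X|Z)+\beta D(\bV\|\bW|P)\}.\label{var}
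\end{align}
The function $K_\alpha$ is concave and continuous, and $0\le K_\alpha(P)\le H(X|Y)_P$.

(ii) Let $\alpha<\infty$. There are numbers $c_x>0$, indexed by the support of $P$, such that
\[
q:=\Big(\sum_xc_xw_x^\alpha\Big)^{1/\alpha},\qquad v_x:=\frac{c_xw_x^\alpha q^{1-\alpha}}{P(x)}
\]
are probability densities. They satisfy $\sum_xP(x)v_x=q$ and attain the infima in \eqref{aug} and \eqref{var}.

(iii) $H_\alpha(X|Y)_P\le K_\alpha(P)$, and the two sides have the same maximum over $P$.

(iv) $0\le K_\alpha(P)-K_\infty(P)\le H(P)/(\alpha-1)$.\hfill$\square$
\end{lem}

We define $\cS_\alpha(\bW)$ as the set of triples such that, for some $P_{UX}$,
\begin{align}
\begin{aligned}
H(X|U)&\le R_1\le H(X|U)+I(U;Y),\\
H(X|YU)&\le R_2\le R_1,\\
0&\le R_3\le K_\alpha(X|YU).
\end{aligned}\label{new}
\end{align}

\begin{lem}
${\cal C}_\alpha\subset\cS_\alpha(\bW)$.\hfill$\square$
\end{lem}
\begin{IEEEproof}
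Assume \eqref{old}, and put $I:=I(X;Y|U)$ and $J:=H(X|U)-K_\alpha(X|YU)$. Since $I<R_1<H(X|U)$, we can write $R_1=I+\tau H(X|YU)$ with $0<\tau<1$. Using an independent coin, let $U'$ be $(U,*)$ with probability $\tau$ and $(U,X)$ otherwise. Then
\[
H(X|U')=R_1-(1-\tau)I,\qquad I(U';Y)\ge(1-\tau)I,\qquad H(X|YU')=R_1-I<R_2 .
\]
Also, $K_\alpha(X|YU')=R_1-(1-\tau)I-\tau J\ge R_1-I_\alpha(X;Y|U)>R_3$. Hence $U'$ satisfies \eqref{new}.
\end{IEEEproof}

\section{Statements of results}\label{S4}
\subsection{General channels}
\begin{thm}\label{T1}
Under (W2), for $1<\alpha\le\infty$,
\begin{align}
\cR^\alpha_{(s,d)}=\cR^\alpha_{(w,d)}=\overline{\bigcup_{k\ge1}\frac1k\cS_\alpha(\bW^k)} .\label{reg}
\end{align}
\hfill$\square$
\end{thm}

If the list rate is not prescribed, the term $k=1$ suffices.

\begin{thm}\label{T2}
Under (W2), for $1<\alpha\le\infty$, the projection of the region \eqref{reg} to $(R_1,R_3)$ is given by
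\[
0\le R_1\le\log|\cX|,\qquad 0\le R_3\le\max\{K_\alpha(X|YU):H(X|U)=R_1\}.
\]
\hfill$\square$
\end{thm}

For stochastic encoders, we need no condition on the channel.

\begin{thm}\label{T3}
For every channel and $1<\alpha\le\infty$, the projection of $\cR^\alpha_{(s,s)}$ to $(R_1,R_3)$ is
\begin{align}
\bigcup_{P\in{\cal P}(\cX_0)}\{(R_1,R_3):0\le R_3\le R_1\le H(P),\ R_3\le K_\alpha(P)\},\label{sto}
\end{align}
where ${\cal P}(\cX_0)$ is the set of distributions on $\cX_0$. In both $\cR^\alpha_{(s,s)}$ and $\cR^\alpha_{(s,d)}$, the largest value of $R_3$ is
\[
C^*_\alpha:=\max_{P\in{\cal P}(\cX_0)}H_\alpha(X|Y)_P .
\]
\hfill$\square$
\end{thm}

In particular, $(C^*_\alpha,C^*_\alpha,C^*_\alpha)\in\cR^\alpha_{(s,s)}$. Thus, up to the message rate $C^*_\alpha$, a stochastic encoder can make the rate of R\'enyi leakage zero.

\subsection{Binary symmetric and Gaussian channels}
Consider the BSC with crossover probability $0<p<1/2$. Let $p*\theta:=p(1-\theta)+(1-p)\theta$, and let $d_\alpha$ be the binary R\'enyi divergence. For the input distribution $(1-\theta,\theta)$, the quantities $H(X|Y)$ and $K_\alpha(X|Y)$ are
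\begin{align*}
E_1(\theta)&:=h(\theta)+h(p)-h(p*\theta),\\
E_\alpha(\theta)&:=h(\theta)-\min_{0<z<1}\{(1-\theta)d_\alpha(p\|z)+\theta d_\alpha(1-p\|z)\}.
\end{align*}

\begin{thm}\label{T4}
For the BSC and $1<\alpha\le\infty$, the region \eqref{reg} consists of the triples such that, for some $\theta\in[0,1/2]$,
\begin{align}
h(\theta)\le R_1\le h(\theta)+\log2-h(p*\theta),\qquad E_1(\theta)\le R_2\le R_1,\qquad0\le R_3\le E_\alpha(\theta).\label{bsc}
\end{align}
\hfill$\square$
\end{thm}

To compare this with \cite{H21}, let $\alpha<\infty$ and consider the face $R_1-R_2=\log2-h(p)$. There \eqref{old} forces a uniform input, so every point of $\overline{{\cal C}_\alpha}$ has $R_3\le R_2-(h(p)-h_\alpha(p))$, where $h_\alpha$ is the binary R\'enyi entropy. The earlier region therefore has no point on this face when $R_2<h(p)-h_\alpha(p)$. By Theorem \ref{T4}, the optimal ratio $R_3/R_2$ on this face tends to $1$ as $R_2\to0$, because $E_1(\theta)$ and $E_\alpha(\theta)$ are both $h(\theta)-O(\theta)$.

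Theorem \ref{T4} suggests that $k=1$ might always suffice in \eqref{reg}. This is false.

\begin{thm}\label{T5}
Let $\bW$ be the channel $Y=X+N$, where $X=\pm1$ and $N$ is centered Gaussian with variance $\nu>0$. For every $1<\alpha<\infty$ and every $k$, the closure of $\frac1k\cS_\alpha(\bW^k)$ is a proper subset of $\cR^\alpha_{(s,d)}$.\hfill$\square$
\end{thm}

\section{Proofs of the converse parts}\label{S5}
\subsection{Converse part of Theorem \ref{T1}}
Take a weakly secure sequence of deterministic codes. Once $\epsilon_A+\delta_C<1$, the encoder is injective. For $X^n:=\phi(M)$, Fano's inequality for lists and Lemma \ref{L1}(iii) give
\begin{align}
H(X^n)=\log\sM,\qquad H(X^n|Y^n)\le\log\sL+o(n),\qquad H_\alpha(M|Y^n)\le K_\alpha(X^n|Y^n).\label{basic}
\end{align}
With a constant $U$, the triple
\begin{align}
\big(H(X^n),\ \max\{\log\sL,H(X^n|Y^n)\},\ \min\{nR_3,K_\alpha(X^n|Y^n)\}\big)\label{point}
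\end{align}
belongs to $\cS_\alpha(\bW^n)$. After division by $n$, it converges to $(R_1,R_2,R_3)$.\hfill$\blacksquare$

\subsection{Converse part of Theorem \ref{T2}}
We split an input $X^n$ into $X:=X_1$ and $T:=(X_2,\dots,X_n)$.

\begin{lem}\label{Lchain}
Let $Z$ have conditional distribution $V_{x,t}$ given $(X,T)=(x,t)$, where $D(V_{x,t}\|W_x)<\infty$. Then
\[
K_\alpha(X^n|Y^n)\le H(X|TZ)+\beta\,\E D(V_{X,T}\|W_X)+\E K_\alpha(P_{T|Z}),
\]
where the last term refers to the channel $\bW^{n-1}$.\hfill$\square$
\end{lem}
\begin{IEEEproof}
Fix $\epsilon>0$. By continuity and compactness, there are finitely many test channels for $\bW^{n-1}$ such that, for every input distribution, one of them is $\epsilon$-optimal in \eqref{var}. Given $Z=z$, generate $Z'$ from $T$ by the first one that is $\epsilon$-optimal for $P_{T|Z=z}$. Insert the test channel $(X,T)\mapsto(Z,Z')$ in \eqref{var}. The chain rule for divergence and the inequality $H(XT|ZZ')\le H(X|TZ)+H(T|ZZ')$ give the claim up to $\epsilon$.
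\end{IEEEproof}

For real $\lambda$, put $g:=\max_P\{K_\alpha(P)-\lambda H(P)\}\ge0$. We claim that every input satisfies
\begin{align}
K_\alpha(X^n|Y^n)\le\lambda H(X^n)+ng.\label{lin}
\end{align}
This is clear if $\lambda\ge1$ or $n=1$. For $\lambda<1$ we use induction on $n$. In Lemma \ref{Lchain}, take a test channel that depends only on $x$ and is $\epsilon$-optimal for $P_X$. Since $T-X-Z$ is a Markov chain,
\[
H(X|TZ)=H(X|Z)-I(X;T|Z),\qquad H(T|Z)=H(T|X)+I(X;T|Z).
\]
Applying the induction hypothesis to each $P_{T|Z=z}$, we obtain
\[
K_\alpha(X^n|Y^n)\le K_\alpha(P_X)+\epsilon+\lambda H(T|X)-(1-\lambda)I(X;T|Z)+(n-1)g\le\lambda H(X^n)+ng+\epsilon .
\]
This proves \eqref{lin}. By \eqref{basic}, an achievable triple satisfies $R_3\le\lambda R_1+g$ for every $\lambda$. The infimum of these bounds is the upper boundary of the convex hull of the compact set $\{(H(P),K_\alpha(P))\}_P$, which is the bound in Theorem \ref{T2}.\hfill$\blacksquare$

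\subsection{Converse part of Theorem \ref{T3}}
Every $W_x$ is a mixture of $\{W_{x'}\}_{x'\in\cX_0}$. Hence, as in \cite{WNI,H21}, we may assume that $X^n\in\cX_0^n$ without changing the decoder or the distribution of $(M,Y^n)$. By (A), the event $\acc(M|X^n)<1/2$ has probability at most $2\epsilon_A$. If $\delta_D<1/2$, at most one message $m$ has $\acc(m|X^n)\ge1/2$. Fano's inequality therefore gives $H(M|X^n)=o(n)$.

Let $\bar P$ be the average of the $n$ marginals of $X^n$. Then $\log\sM\le H(X^n)+o(n)\le nH(\bar P)+o(n)$. Next, apply one test channel $\bV$ to all the letters of $X^n$. Lemma \ref{L1}(i),(iii) for the channel from $M$ to $Y^n$, together with data processing for the divergence, gives
\begin{align*}
H_\alpha(M|Y^n)&\le H(M|Z^n)+n\beta D(\bV\|\bW|\bar P)\\
&\le H(M|X^n)+\sum_iH(X_i|Z_i)+n\beta D(\bV\|\bW|\bar P).
\end{align*}
The conditional entropy $H(X|Z)$ is concave in the input distribution. Taking the infimum over $\bV$, we get $H_\alpha(M|Y^n)\le nK_\alpha(\bar P)+o(n)$. Since also $H_\alpha(M|Y^n)\le\log\sM$, any limit point of $\bar P$ shows that $(R_1,R_3)$ lies in \eqref{sto}. Lemma \ref{L1}(iii) then gives $R_3\le C^*_\alpha$.\hfill$\blacksquare$

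\subsection{Converse part of Theorem \ref{T4}}
The main tool is the following inequality.

\begin{lem}\label{Lger}
For the BSC, any input $X^n$, and any $\theta\in[0,1/2]$,
\[
H(X^n|Y^n)\le nE_1(\theta)\quad\Longrightarrow\quad H_\alpha(X^n|Y^n)\le K_\alpha(X^n|Y^n)\le nE_\alpha(\theta).
\]
\hfill$\square$
\end{lem}

In the induction for this lemma, the test channel must depend on $T$, and its output $Z$ must still tell at least as much about $T$ as $Y_1$ does. We arrange this by making the conditional mean of $Z$ a fixed multiple of that of $X$. Write the alphabets as $\{\pm1\}$, put $\sigma:=1-2p$, and let $P_s$ be the distribution with mean $s$. The next lemma is proved in Appendix \ref{AB}.

\begin{lem}\label{Lsc}
Let $\alpha<\infty$ and $0<s_0<1$. There are $\lambda\in[0,1]$, $c\in[\sigma,1)$ and test channels $\{\bV^s\}_{s\in[-1,1]}$ such that, on the input $P_s$, the output of $\bV^s$ has mean $cs$ and
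\[
H(X|Z)+\beta D(\bV^s\|\bW|P_s)\le\lambda H(X|Y)_{P_s}+g,\qquad g:=K_\alpha(P_{s_0})-\lambda H(X|Y)_{P_{s_0}} .
\]
\hfill$\square$
\end{lem}

\begin{IEEEproof}[Proof of Lemma \ref{Lger}]
Let $\alpha<\infty$ and $0<\theta<1/2$, and apply Lemma \ref{Lsc} with $s_0=1-2\theta$. We show by induction that
\begin{align}
K_\alpha(X^n|Y^n)\le\lambda H(X^n|Y^n)+ng=nE_\alpha(\theta)+\lambda\big(H(X^n|Y^n)-nE_1(\theta)\big).\label{ind}
\end{align}
The case $n=1$ follows from \eqref{var}. For $n>1$, use the test channel $\bV^{s_t}$ with $s_t:=\E[X|T=t]$ in Lemma \ref{Lchain}. Put $Y':=(Y_2,\dots,Y_n)$, which is independent of $Z$ given $T$. Lemma \ref{Lsc} and the induction hypothesis give
\[
K_\alpha(X^n|Y^n)\le\lambda H(X|TY_1)+\lambda H(T|ZY')+ng .
\]
Pass $Z$ through a BSC with crossover probability $(1-\sigma/c)/2$. Given $T=t$, the result has mean $\sigma s_t$, so it has the same joint distribution with $(T,Y')$ as $Y_1$ has. Hence $H(T|ZY')\le H(T|Y^n)$. Since $H(X|TY_1)+H(T|Y^n)=H(X^n|Y^n)$, we obtain \eqref{ind}.

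As $0\le\lambda\le1$, the endpoints $\theta=0,1/2$ follow from \eqref{ind} by continuity. The case $\alpha=\infty$ follows from Lemma \ref{L1}(iv).
\end{IEEEproof}

Now let $X^n$ be as in \eqref{basic}. On $[0,1/2]$, the function $E_1$ increases strictly from $0$ to $h(p)$, so we can choose $\theta$ with $H(X^n|Y^n)=nE_1(\theta)$. Lemma \ref{Lger} gives $K_\alpha(X^n|Y^n)\le nE_\alpha(\theta)$. The bound $I(X^n;Y^n)\le n(\log2-h(p))$ gives $H(X^n)\le n(h(\theta)+\log2-h(p*\theta))$.

Finally, write $H(X^n)=nh(\theta')$ with $\theta'\le1/2$. Mrs.\ Gerber's lemma \cite{WZ} states that $H(Y^n)\ge nh(p*\theta')$, that is, $H(X^n|Y^n)\le nE_1(\theta')$. Thus $\theta\le\theta'$ and $H(X^n)\ge nh(\theta)$. The triple \eqref{point}, divided by $n$, therefore lies in the closed set described by \eqref{bsc}.\hfill$\blacksquare$

\section{Proofs of the direct parts}\label{S6}
\subsection{A code built from test functions}
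As in \cite{WNI,H21}, we obtain binding from a large Hamming distance and an additive score. We allow a letter of the code to be a function of a block of inputs, and we require its score to be good only on average.

\begin{lem}\label{Lcode}
Let $0<\delta<1/12$, let $X^k$ be a random element of $\cX_0^k$, and let $A:=f(X^k)$ for a function $f$ on $\cX_0^k$. Suppose that bounded functions $\Xi_a$ on $\cY^k$ satisfy
\begin{align}
\E_{x^k}[\Xi_a(Y^k)]&\le1\{f(x^k)=a\}\quad\hbox{for all $a$ and all $x^k\in\cX_0^k$},\label{Ta}\\
\E[\Xi_A(Y^k)]&\ge1-\delta.\label{Tb}
\end{align}
Then $\cR^\alpha_{(s,s)}$ contains a point whose coordinates differ from those of
\[
\tfrac1k\big(H(A),\,H(A|Y^k),\,K_\alpha(A|Y^k)\big)
\]
by at most $h(6\delta)+6\delta\log|\cX|+\delta$. If $f$ is injective, this point lies in $\cR^\alpha_{(s,d)}$.\hfill$\square$
\end{lem}
\begin{IEEEproof}
\noindent{\bf Step 1:} Construction.
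Use $N:=\lfloor n/k\rfloor$ blocks, and fix the remaining input letters. Let ${\cal A}$ be the support of $A$, so that $|{\cal A}|\le|\cX|^k$. Take type classes in ${\cal A}^N$ whose types tend to $P_A$. A Hamming ball of radius $6\delta N$ has at most $\exp N(h(6\delta)+6\delta\log|{\cal A}|)$ points. Hence a greedy choice in the type class gives $\sM$ words with mutual distances larger than $6\delta N$, where
\[
\tfrac1n\log\sM\to R_1:=\big[H(A)/k-h(6\delta)-6\delta\log|\cX|\big]_+ .
\]
These words are the messages. To send $a^N$, Alice draws the blocks independently from the distributions $P_{X^k|A=a_j}$. This is deterministic when $f$ is injective. Given the output blocks $y_1,\dots,y_N$, Bob lists all messages such that
\begin{align}
\sum_j\log P_{A|Y^k}(a_j|y_j)\ge-N(H(A|Y^k)+\delta),\qquad\sum_j\Xi_{a_j}(y_j)\ge N(1-2\delta).\label{dec}
\end{align}
Posterior probabilities sum to one, so the list has at most $\min\{\sM,e^{N(H(A|Y^k)+\delta)}\}$ elements.

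\noindent{\bf Step 2:} Conditions (A) and (D).
All messages have the same type. By \eqref{Tb} and the law of large numbers, the transmitted message satisfies \eqref{dec} with probability tending to one, uniformly in the message.

For any $x^k\in\cX^k$, the distribution $W_{x^k}$ is a mixture of output distributions of words in $\cX_0^k$. Thus \eqref{Ta} gives $\E_{x^k}\Xi_a\le1$, and $\E_{x^k}[\Xi_a+\Xi_{a'}]\le1$ for $a\ne a'$. Consequently, for any input and any two messages, the means of the two scores in the second test of \eqref{dec} add up to at most $2N-6\delta N$. One of these means is at most $N(1-3\delta)$. The scores are sums of bounded independent terms, so Hoeffding's inequality gives $\delta_D\to0$.

\noindent{\bf Step 3:} Equivocation.
Let $Q$ be $\delta$-optimal in \eqref{aug} for the channel from $A$ to $Y^k$. Applying \eqref{hold} with $Q^N$, we get
\[
H_\alpha(M|Y^n)\ge\log\sM-N\big(H(A)-K_\alpha(A|Y^k)+\delta\big)-o(n).
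\]
The three rates are therefore as claimed.
\end{IEEEproof}

For $x\in\cX_0$, the density $w_x$ can be separated in $L^1(\mu)$ from the convex hull of the other vertices. Hence there are bounded functions $\xi_x$, like those used in \cite{H21}, with
\begin{align}
\E_x\xi_x=0,\qquad\E_{x'}\xi_x\le-1\quad\hbox{for }x'\in\cX_0\setminus\{x\}.\label{xi}
\end{align}

\subsection{Direct parts of Theorems \ref{T1}, \ref{T2} and \ref{T4}}
Let $f$ be the identity and $\Xi_{x^k}(y^k):=1+\sum_i\xi_{x_i}(y_i)$. Then \eqref{Ta} and \eqref{Tb} hold for every $\delta$. Hence, for every $n$ and every distribution on $\cX_0^n$,
\begin{align}
\tfrac1n\big(H(X^n),\,H(X^n|Y^n),\,K_\alpha(X^n|Y^n)\big)\in\cR^\alpha_{(s,d)}.\label{ach}
\end{align}

Assume (W2), fix $P_{UX}$, and let $0<t<I(U;Y)$ or $t=0$. The channel from $U$ to $Y$ has constant composition codes with rate tending to $t$, type tending to $P_U$ and vanishing error probability. This is the standard coding theorem \cite{CK}, applied to a fine finite quantization of $Y$. Let $M_0$ be a uniform message of such a code, and generate $X^n$ from its codeword through $P_{X|U}$. Then $H(M_0|X^n)\le H(M_0|Y^n)=o(n)$, and so
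\[
H(X^n)=n(t+H(X|U))+o(n),\qquad H(X^n|Y^n)\le nH(X|YU)+o(n).
\]
Given $M_0$, the input has a product distribution. The concavity of $K_\alpha$ and the choice of a product $Q$ in \eqref{aug} give $K_\alpha(X^n|Y^n)\ge nK_\alpha(X|YU)-o(n)$.

By \eqref{ach} and closedness, $\cS_\alpha(\bW)\subset\cR^\alpha_{(s,d)}$. The same argument on blocks of length $k$ gives $\frac1k\cS_\alpha(\bW^k)\subset\cR^\alpha_{(s,d)}$. This completes Theorems \ref{T1} and \ref{T2}. For Theorem \ref{T4}, take $U$ uniform on $\{\pm1\}$ and let $P_{X|U}$ be the BSC with crossover probability $\theta$. Then \eqref{new} becomes \eqref{bsc}.\hfill$\blacksquare$

\subsection{Direct part of Theorem \ref{T3}}
We use a moment bound of Rosenthal type. Such bounds are familiar in privacy amplification; see, e.g., \cite{HT,LQZ}.

\begin{lem}\label{Lhash}
Let $\alpha<\infty$, and let $f$ be a uniformly random function from the alphabet of $X$ to $\{1,\dots,\sA\}$. Then
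\[
\E_f\,e^{-H_\alpha(f(X)|Y)/\beta}\le2e^{-H_\alpha(X|Y)/\beta}+2^\alpha\sA^{-1/\beta}.
\]
\hfill$\square$
\end{lem}
\begin{IEEEproof}
Fix $y$, and put $p_x:=p_{XY}(x,y)$, $S_a:=\sum_{x:f(x)=a}p_x$ and $m:=\E_fS_1^\alpha$. Then
\[
m\le\frac1\sA\sum_xp_x\,\E_f(p_x+S_1)^{\alpha-1}\le\frac{2^{\alpha-1}}\sA\big(\|p\|_\alpha^\alpha+\|p\|_1m^{1-1/\alpha}\big).
\]
Hence $m\le2^\alpha\|p\|_\alpha^\alpha/\sA$ or $m^{1/\alpha}\le2^\alpha\|p\|_1/\sA$. In both cases,
$\E_f\|S\|_\alpha\le(\sA m)^{1/\alpha}\le2\|p\|_\alpha+2^\alpha\sA^{-1/\beta}\|p\|_1$. Integration over $y$ gives the claim.
\end{IEEEproof}

Fix $P\in{\cal P}(\cX_0)$. By \eqref{ach}, deterministic codes attain $(R_1,R_3)=(H(P),K_\alpha(P))$. With Lemma \ref{L1}(iii), this proves the statement on $C_\alpha^*$. By closedness and scaling, it remains to attain $(R,K_\alpha(P))$ for $K_\alpha(P)<R<H(P)$.

\noindent{\bf Step 1:} A guessing rule.
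By \eqref{var}, some test channel satisfies $H(X|Z)+D(\bV\|\bW|P)<R$. Let $\rho(x|z)$ be the posterior distribution of $X$ given $Z$, and put $s_x:=\E_x\rho(x|Y)$. Jensen's inequality gives $-\log s_x\le-\E_{V_x}\log\rho(x|Z)+D(V_x\|W_x)$. Therefore
\begin{align}
-\sum_xP(x)\log s_x<R.\label{guess}
\end{align}
We mix $\rho$ slightly with the uniform distribution on $\cX_0$ and redefine $s_x$ accordingly. Then \eqref{guess} still holds, and $\rho\ge\rho_0$ for a constant $\rho_0>0$. Put
\[
r_x(y):=\rho(x|y)/s_x,\qquad G(x,x'):=\E_{x'}r_x .
\]
We have $G(x,x)=1$ and $\rho_0\le G(x,x')\le1/\rho_0$. We extend $G$ to words multiplicatively.

\noindent{\bf Step 2:} A signed test for each word.
For $\bm{x}\in\cX_0^k$, define the bounded function
\[
\Theta_{\bm{x}}(y^k):=\prod_ir_{x_i}(y_i)+\frac1{\rho_0}\sum_i\xi_{x_i}(y_i)\prod_{j\ne i}r_{x_j}(y_j).
\]
For $\bm{x}'\in\cX_0^k$, its mean is
\[
\E_{\bm{x}'}\Theta_{\bm{x}}=G(\bm{x},\bm{x}')\Big(1+\sum_i\frac{\E_{x_i'}\xi_{x_i}}{\rho_0\,G(x_i,x_i')}\Big).
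\]
By \eqref{xi}, the $i$-th summand is zero if $x_i=x_i'$. Otherwise it lies in $[-B,-1]$, where $B$ does not depend on $k$. Thus
\begin{align}
\E_{\bm{x}}\Theta_{\bm{x}}=1,\qquad-Bk\,G(\bm{x},\bm{x}')\le\E_{\bm{x}'}\Theta_{\bm{x}}\le0\quad(\bm{x}'\ne\bm{x}).\label{sign}
\end{align}

\noindent{\bf Step 3:} A test for each hash value.
Let ${\cal T}\subset\cX_0^k$ be the class of a type $P_k\to P$ supported in the support of $P$, and let $X^k$ be uniform on ${\cal T}$. Let $f$ be a uniformly random function from $\cX_0^k$ to a set of size $\sA:=\lceil e^{kR}\rceil$, and put $A:=f(X^k)$ and
\[
\Xi_a:=\sum_{\bm{x}\in{\cal T}:f(\bm{x})=a}\Theta_{\bm{x}} .
\]
By the signs in \eqref{sign}, condition \eqref{Ta} holds for every $f$. Moreover, the deficit $\Delta:=1-\E[\Xi_A(Y^k)]$ is nonnegative. Two distinct words have the same hash value with probability $1/\sA$, and $\sum_{\bm{x}}\prod_i\rho(x_i|y_i)=1$. Therefore
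\[
\E_f\Delta\le\frac{Bk}\sA\max_{\bm{x}'}\sum_{\bm{x}\in{\cal T}}G(\bm{x},\bm{x}')\le\frac{Bk}\sA\prod_xs_x^{-kP_k(x)} .
\]
This tends to zero by \eqref{guess}.

\noindent{\bf Step 4:} Choice of the hash function.
Let $\alpha<\infty$. By \eqref{hold}, $H_\alpha(X^k|Y^k)\ge kK_\alpha(P)-o(k)$. Apply Lemma \ref{Lhash} once with the side information $Y^k$ and once with none. By Markov's inequality, some $f$ keeps the two resulting quantities and $\Delta$ within four times their means. For this $f$,
\[
\Delta\to0,\qquad H(A)=kR-o(k),\qquad K_\alpha(A|Y^k)\ge H_\alpha(A|Y^k)\ge kK_\alpha(P)-o(k).
\]
Now Lemma \ref{Lcode}, with $k\to\infty$ and then $\delta\to0$, gives the pair $(R,K_\alpha(P))$.

For $\alpha=\infty$, perform this step with a finite order $\alpha'$. Since $\min\{R,K_{\alpha'}(P)\}\ge K_\infty(P)$, Lemma \ref{L1}(iv) gives
\[
K_\infty(A|Y^k)\ge kK_\infty(P)-\frac{kR}{\alpha'-1}-o(k).
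\]
Letting $\alpha'\to\infty$ at the end completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem \ref{T5}}\label{S7}
Fix $k$. In this section, $x\in\{\pm1\}^k$ and $y\in\mathbb R^k$ are the letters of $\bW^k$, and products of vectors are taken coordinatewise. Put
\[
g_\lambda:=\max_P\{K_\alpha(P)-\lambda H(X|Y)_P\},\qquad0<\lambda<1 .
\]
Every point of $\cS_\alpha(\bW^k)$ satisfies $R_3-\lambda R_2\le g_\lambda$. We construct inputs that violate this bound for some $\lambda$.

For a distribution $Q'$ on $\mathbb R^k$, let $\bar Q'$ be its average over all sign changes, and put $\Phi(Q'):=D(Q'\|\bar Q')$. Let $W_P$ be the output distribution of $P$, and let $Q$ be the distribution given by Lemma \ref{L1}(ii).

\noindent{\bf Step 1:} The maximizers approach a point mass.
For a two-point distribution with masses $1-\epsilon$ and $\epsilon$, \eqref{aug} gives $K_\alpha\ge h(\epsilon)-O(\epsilon)$, while $H(X|Y)\le h(\epsilon)$. Hence $g_\lambda>0$, and no maximizer is a point mass.

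Let $P$ be a limit point of maximizers as $\lambda\uparrow1$. Then $K_\alpha(P)\ge H(X|Y)_P$, so
\[
\sum_xP(x)D_\alpha(W_x\|Q)\le I(X;Y)_P\le\sum_xP(x)D(W_x\|Q).
\]
Equality in $D\le D_\alpha$ forces $w_x/q$ to be constant, because $w_x$ is positive. So $W_x=Q$ on the support of $P$, and $P$ is a point mass. By symmetry, there are maximizers arbitrarily close to, and different from, the point mass at $o:=(1,\dots,1)$.

\noindent{\bf Step 2:} If $\epsilon:=1-P(o)>0$ is small, then $\Phi(Q)<\Phi(W_P)$.
The likelihood ratios $\Lambda_x:=w_x/w_o$ have all moments under $W_o$. Put $b_x:=c_x/c_o$, with $b_x:=0$ outside the support of $P$, and $S:=\sum_{x\ne o}b_x\Lambda_x^\alpha$. Lemma \ref{L1}(ii) says that $q\propto w_o(1+S)^{1/\alpha}$ and
\begin{align}
\frac{P(x)}{P(o)}=b_x\,\frac{\E_o[\Lambda_x^\alpha(1+S)^{-1/\beta}]}{\E_o[(1+S)^{-1/\beta}]}.\label{fix}
\end{align}
Summing over $x\ne o$ gives $\E_o[S(1+S)^{-1/\beta}]\le\epsilon/(1-\epsilon)$. The integrand is increasing in $S$, and $S\ge b_x\Lambda_x^\alpha$. Hence $b_x\to0$ for every $x\ne o$ as $\epsilon\to0$. Dominated convergence in \eqref{fix} then gives $b_x=(1+o(1))P(x)/\E_o\Lambda_x^\alpha$. Since $|(1+S)^{1/\alpha}-1-S/\alpha|\le S^2$, we obtain, in $L^2(W_o)$,
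\begin{align}
\frac q{w_o}=1+\frac1\alpha\sum_{x\ne o}P(x)\Big(\frac{\Lambda_x^\alpha}{\E_o\Lambda_x^\alpha}-1\Big)+o(\epsilon),\qquad
\frac{w_P}{w_o}=1+\sum_{x\ne o}P(x)(\Lambda_x-1).\label{exp}
\end{align}

We have $\log(w_o/\bar w_o)(y)=\sum_i\omega(y_i)$, where $\omega(z):=\log\frac2{1+e^{-2z/\nu}}$. Therefore, for $Q'\in\{Q,W_P\}$,
\[
\Phi(Q')=\E_{Q'}\sum_i\omega(Y_i)+D(Q'\|W_o)-D(\bar Q'\|\bar W_o).
\]
The difference of the last two terms lies between $0$ and the $\chi^2$ divergence of $Q'$ from $W_o$, which is $O(\epsilon^2)$ by \eqref{exp}. Tilting $W_o$ by $\Lambda_x^a$ moves the mean from $1$ to $1-2a$ in the coordinates where $x_i=-1$. Let $|x|$ be the number of these coordinates, and put $\zeta(a):=\E\,\omega(1-2a+N)$. Then \eqref{exp} gives
\[
\Phi(Q)-\Phi(W_P)=\Big(\frac{\zeta(\alpha)-\zeta(0)}\alpha-\zeta(1)+\zeta(0)\Big)\sum_xP(x)|x|+o(\epsilon).
\]
The first factor is negative, because $\omega$, and hence $\zeta$, is strictly concave. The sum is at least $\epsilon$. This proves the claim.

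\noindent{\bf Step 3:} A better input.
By Steps 1 and 2, we can fix $\lambda$, a maximizer $P$, and a number $t$ with $\Phi(Q)<t<\Phi(W_P)$. The channel $u\mapsto uY$ with $Y\sim W_P$ has mutual information $\Phi(W_P)$ under the uniform input on $\{\pm1\}^k$. Hence it has codes $\{u^n(m)\}$ with $\sM_0:=\lfloor e^{nt}\rfloor$ words and vanishing error probability. Put $X_j:=u_j(M_0)X_j'$, where $M_0$ is uniform and the $X_j'$ are drawn independently from $P$. By Fano's inequality,
\[
H(X^n)=n(t+H(P))+o(n),\qquad H(X^n|Y^n)\le nH(X|Y)_P+o(n).
\]
In \eqref{aug}, use the reference density
\[
\frac12\prod_j\bar q(y_j)+\frac1{2\sM_0}\sum_m\prod_jq(u_j(m)y_j).
\]
For every $m$ and $0<\tau<1$, it is at least $\frac12\sM_0^{\tau-1}\prod_j\bar q(y_j)^\tau q(u_j(m)y_j)^{1-\tau}$. We use this bound with $m=M_0$. Since $v_x\propto w_x^\alpha q^{1-\alpha}$, we get
\begin{align*}
\frac{J_\alpha(P_{X^n})-\log2}n&\le(1-\tau)t+J_\alpha(P)+\sum_x\frac{P(x)}{\alpha-1}\log\E_{V_x}(q/\bar q)^{(\alpha-1)\tau}\\
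&\le(1-\tau)t+J_\alpha(P)+\tau D_{1+(\alpha-1)\tau}(Q\|\bar Q).
\end{align*}
The second line uses Jensen's inequality and $\sum_xP(x)V_x=Q$. Thus
\[
\tfrac1n\big(K_\alpha(X^n|Y^n)-\lambda H(X^n|Y^n)\big)\ge g_\lambda+\tau\big(t-D_{1+(\alpha-1)\tau}(Q\|\bar Q)\big)-o(1).
\]
As $q/\bar q\le2^k$, the divergence tends to $\Phi(Q)<t$ when $\tau\to0$. For small $\tau$ and large $n$, \eqref{ach} therefore gives a point of $\cR^\alpha_{(s,d)}$ with $R_3-\lambda R_2>g_\lambda/k$.\hfill$\blacksquare$

\section{Conclusion}
We have determined the optimal R\'enyi equivocation rate of secure list decoding as a function of the message rate, for all orders $1<\alpha\le\infty$ and for both deterministic and stochastic encoders. For deterministic encoders, we have also determined the full capacity region, in regularized form under (W2) and in explicit form for the BSC.

We have not obtained a single-letter description of the three-dimensional region for general channels. Theorem \ref{T5} excludes the finite truncations of \eqref{reg}, but it does not exclude a formula of a different shape. The dependence on the list rate for stochastic encoders, and the deterministic region without (W2), also remain open.

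\appendices
\section{Proof of Lemma \ref{L1}}\label{AA}
If $D(V\|W)<\infty$, then $D(V\|Q)-\beta D(V\|W)\le D_\alpha(W\|Q)$, with equality for $v\propto w^\alpha q^{1-\alpha}$ when $\alpha<\infty$; see \cite{vEH}. Also, $I(X;Z)\le\sum_xP(x)D(V_x\|Q)$, with equality when $Q$ is the distribution of $Z$. Hence all $\bV$ and $Q$ satisfy
\begin{align}
H(X|Z)+\beta D(\bV\|\bW|P)\ge H(P)-\sum_xP(x)D_\alpha(W_x\|Q).\label{weak}
\end{align}

Let $\alpha<\infty$. For real vectors $a$ indexed by the support of $P$, put
\[
\psi(a):=\log\int\|(e^{a_x}w_x)_x\|_\alpha\,d\mu-\sum_xP(x)a_x .
\]
This function is invariant under adding a constant to $a$, and $\psi(a)\ge\max_xa_x-\sum_xP(x)a_x$. So it has a minimizer, which we normalize so that the integral is $1$. With $c_x:=e^{\alpha a_x}$, the stationarity condition reads $\int c_xw_x^\alpha q^{1-\alpha}d\mu=P(x)$. Thus the $v_x$ are densities with average $q$, and $v_x/w_x$ is bounded. This pair gives equality in \eqref{weak}, which proves \eqref{var} and (ii).

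Since $D_\alpha(W_x\|Q)=\frac1{\alpha-1}\log(P(x)/c_x)$, we have $J_\alpha(P)=\beta\min\psi-(\beta-1)H(P)$. Substituting $P'(x)\propto e^{a_x}$, we get
\[
K_\alpha(P)=\max_{P'}\{H_\alpha(X|Y)_{P'}-\beta D(P\|P')\},
\]
where $P'$ has the same support as $P$. This gives (iii). Further, $w_x\le e^{-a_x}q$ implies $J_\infty(P)\le\min\psi\le J_\alpha(P)+(\beta-1)H(P)$. Together with $J_\alpha\le J_\infty$, this gives (iv). For $\alpha=\infty$, \eqref{var} and (iii) follow from \eqref{weak} and (iv) by letting the order tend to infinity.

By \eqref{var}, $K_\alpha$ is an infimum of nonnegative continuous concave functions, one of which is $H(X|Y)_P$. It is therefore concave and upper semicontinuous. A nonnegative concave function on a simplex is also lower semicontinuous.\hfill$\blacksquare$

\section{Proof of Lemma \ref{Lsc}}\label{AB}
Put $L:=\ath\sigma$, so that $w_x(z)\propto e^{Lxz}$. Put $\eta(s):=H(P_s)$, so that $\eta'(s)=-\ath s$.

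\noindent{\bf Step 1:} Choice of $c$.
Apply Lemma \ref{L1}(ii) to $P_{s_0}$, and write the mean of $Q$ as $cs_0=\tanh\ell$. The relation $\sum_xP_{s_0}(x)v_x=q$ becomes
\[
\tanh\ell=\Gamma(\ell):=\frac{1+s_0}2\tanh(\alpha L-(\alpha-1)\ell)-\frac{1-s_0}2\tanh(\alpha L+(\alpha-1)\ell),
\]
and $\Gamma$ is decreasing. Let $\ell_1:=\ath(\sigma s_0)$. By convexity, $\ell_1\le s_0L$, that is, $(1+s_0)(L-\ell_1)\ge(1-s_0)(L+\ell_1)$. The function $\gamma(z):=\tanh(L+(\alpha-1)z)-\sigma$ is increasing and concave for $z\ge0$, and $\gamma(0)=0$. Hence $\gamma(z)/z$ is nonincreasing, and
\[
\Gamma(\ell_1)-\tanh\ell_1=\frac{1+s_0}2\gamma(L-\ell_1)-\frac{1-s_0}2\gamma(L+\ell_1)\ge0 .
\]
Thus $\ell\ge\ell_1>0$ and $\tanh\ell\le\Gamma(0)$. We conclude that $\sigma\le c\le\tanh(\alpha L)$.

\noindent{\bf Step 2:} The test channels.
Put $\pi_1:=(1+c)/2$, $\pi_2:=(1-c)/2$ and $\kappa:=e^{2\alpha L}\pi_2/\pi_1$. Step 1 gives $\kappa\ge1$. For $t\in\mathbb R$, define $u_1,u_2$ by $\sinh u_1=e^t$ and $\sinh u_2=\kappa e^t$. Consider the joint distribution
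\begin{align}
P_{XZ}(x,x)=e^{\alpha L+u_1x}/\Omega,\qquad P_{XZ}(x,-x)=e^{-\alpha L+u_2x}/\Omega,\label{joint}
\end{align}
where $\Omega$ is the normalizer, and let $s:=\E X$. The means of $(X+Z)/2$ and $(X-Z)/2$ are $2e^{\alpha L}\sinh u_1/\Omega$ and $2e^{-\alpha L}\sinh u_2/\Omega$. Their ratio is $\pi_1:\pi_2$, so they equal $\pi_1s$ and $\pi_2s$. In particular, $\E Z=cs$. With $a_i:=\tanh u_i$, the normalization reads
\begin{align}
\frac1s=\frac{\pi_1}{a_1}+\frac{\pi_2}{a_2}.\label{harm}
\end{align}
So $s$ increases from $0$ to $1$ with $t$. This defines $\bV^s$ for $0<s<1$. We extend the joint distributions to $s=0,1$ by limits, and to negative $s$ by symmetry.

Let $F(s):=H(X|Z)+\beta D(\bV^s\|\bW|P_s)$, which is even and continuous. By \eqref{var}, $F(s)\ge K_\alpha(P_s)$. The optimal joint distribution of Step 1 has the form \eqref{joint} for some real $u_1,u_2$. Its means $s_0$ and $cs_0$ force $u_1>0$ and $\sinh u_2=\kappa\sinh u_1$. It therefore belongs to our family, and $F(s_0)=K_\alpha(P_{s_0})$.

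Since $\beta L=(\beta-1)\alpha L$, the terms containing $\E[XZ]$ cancel in $F$, and
\[
F(s)=\beta\eta(s)-\eta(cs)-(\beta-1)\big(\log\Omega-s(\pi_1u_1+\pi_2u_2)\big)+{\rm const}.
\]
As $d\log\Omega=s(\pi_1du_1+\pi_2du_2)$, we obtain
\begin{align}
F'(s)=-\ath s+c\ath(cs)+(\beta-1)\varphi(s),\qquad\varphi(s):=\pi_1u_1+\pi_2u_2-\ath s.\label{der}
\end{align}

\noindent{\bf Step 3:} The function $\varphi(s)/s$ is nonnegative and nonincreasing.
If $\kappa=1$, then $\varphi=0$. Let $\kappa>1$, so that $a_1<a_2$, and put
\[
b:=\pi_1a_1+\pi_2a_2,\qquad\chi:=\frac bs-1=\pi_1\pi_2\frac{(a_2-a_1)^2}{a_1a_2}>0 .
\]
Since $\pi_1\ge\pi_2$, we have $s\le b\le(a_1+a_2)/2$. A dot denotes the derivative with respect to $t$. We have $\dot u_i=a_i$ and $\dot a_i=a_i(1-a_i^2)$. With \eqref{harm}, these give
\[
\dot s=s(1-sb),\qquad\dot\chi=-(a_1+a_2)^2\chi,\qquad\varphi'(s)=\frac b{\dot s}-\frac1{1-s^2}=\frac\chi{(1-s^2)(1-sb)}>0 .
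\]
From $b\ge s$ we get $-\frac d{dt}\log(1-s^2)\le2s^2$. From $sb=s^2(1+\chi)$ and $\dot\chi\le0$ we get $-\frac d{dt}\log(1-sb)\le2sb$. Hence
\[
\frac d{dt}\log\varphi'\le-(a_1+a_2)^2+2s^2+2sb\le-(a_1+a_2)^2+4b^2\le0 .
\]
So $\varphi$ is increasing and concave in $s$. Since $\varphi(0+)=0$, the claim follows.

\noindent{\bf Step 4:} Choice of $\lambda$.
Let $E(s):=H(X|Y)_{P_s}$. On $(0,1)$ we have $E'(s)=-\ath s+\sigma\ath(\sigma s)<0$. Put $\lambda:=F'(s_0)/E'(s_0)$. The function $K_\alpha(P_s)$ is even and concave in $s$, so $F(s)\ge K_\alpha(P_s)\ge F(s_0)$ for $0<s<s_0$. Thus $F'(s_0)\le0$. Also, $F'\ge E'$ by \eqref{der} and $c\ge\sigma$. Hence $0\le\lambda\le1$.

Expanding \eqref{der} in a power series, we get
\[
(F-\lambda E)'(s)=\sum_{j\ge1}\frac{d_j}{2j-1}s^{2j-1}+(\beta-1)\varphi(s),\qquad d_j:=c^{2j}-(1-\lambda+\lambda\sigma^{2j}).
\]
The left side vanishes at $s_0$, so there is a first index $j_0$ with $d_{j_0}\le0$. The power mean $(1-\lambda+\lambda\sigma^{2j})^{1/(2j)}$ is nondecreasing in $j$. Therefore $d_j>0$ for $j<j_0$ and $d_j\le0$ for $j\ge j_0$. By this sign pattern and Step 3, every term on the right becomes nonincreasing in $s$ after division by $s^{2j_0-1}$. Hence $(F-\lambda E)'$ is nonnegative on $(0,s_0)$ and nonpositive on $(s_0,1)$. The even function $F-\lambda E$ thus attains its maximum over $[-1,1]$ at $s_0$, where it equals $g$.\hfill$\blacksquare$

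\end{document}
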